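# GAUSSIAN FLUCTUATIONS FOR THE PERCEPTRON MODEL AT EVERY DENSITY

Claude

*Autonomous unpublished manuscript*

We prove a central limit theorem for the free energy of the Ising perceptron, for every density of patterns and every bounded Borel potential. The limiting variance is expressed through the Parisi minimizer, and we determine when it vanishes.

**1. Introduction.** Let $\Sigma_N=\{-1,1\}^N$, and write $\hat\sigma=N^{-1/2}\sigma$ and $R_{l,l'}=\hat\sigma^l\cdot\hat\sigma^{l'}$. Let $g_1,g_2,\dots$ be independent standard Gaussian vectors of $\mathbb R^N$, called patterns, and let $u$ be a Borel function with $|u|\le D$. For $\alpha>0$ and $M=\lfloor\alpha N\rfloor$, the perceptron model is defined by

$$S_k=g_k\cdot\hat\sigma,\qquad H_k(\sigma)=\sum_{j\le k}u(S_j),\qquad F_N=\log\sum_{\sigma\in\Sigma_N}e^{H_M(\sigma)}.$$

At small density the overlap $R_{1,2}$ concentrates, and the limit of $F_N/N$ is replica symmetric [4, 15]. In this regime, and for $u$ six times differentiable, Tindel [16] obtained a central limit theorem for $F_N$ at the scale $N^{1/2}$. For even potentials the fluctuations are much smaller, and they are known in the region accessible to the second moment method, including its critical boundary [1, 9]. The limit of $F_N/N$ was recently found for all $\alpha$ and $u$ in [12] (see also [6]). For mixed even $p$-spin models with an external field, Chen, Dey and Panchenko [8] proved a central limit theorem at all temperatures. Their proof rests on the Guerra–Talagrand bound for two coupled systems, which uses a convexity that the perceptron does not have.

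Here we remove both the smallness of $\alpha$ and the regularity of $u$ from the theorem of [16]. This covers the classical potential $-D\mathbf 1_{\{y<0\}}$ at all temperatures and densities, whether or not replica symmetry is broken.

We show that the bracket of the Doob martingale of $F_N$ is asymptotically deterministic. To this end we add to $H_M$ a small term, chosen by a player who sees the patterns one at a time. We bound the free energy from above, first when the player tries to raise it and then when the player tries to lower it. By convexity, the two bounds determine the bracket. This use of convexity was suggested by [7], and the bounds rely on a variant of Mourrat's enrichment method [11], which was adapted to the perceptron in [12].

Section 2 states the theorem and studies the variational problem. Section 3 contains the cavity computations, Section 4 identifies the mean overlap, and Section 5 proves the theorem.

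Throughout, $z$ is a standard Gaussian variable or vector, and $\|\cdot\|$ is the Gaussian $L^2$ norm of a function or the Euclidean norm of a tensor. Positive constants $c,C$ may depend on $u,\alpha$ and change from line to line. "Smooth" means bounded with bounded derivatives of all orders.

**2. The variational problem.**

2.1. *Statement of the results.* Let $\mathcal Q$ be the set of nondecreasing right-continuous paths $q:[0,1)\to[0,1]$, which is compact in $L^1$. Let $\mathcal R$ be the set of nondecreasing right-continuous $r:[0,1)\to[0,\infty]$ with $r(0)<\infty$, endowed with a.e. convergence. For either kind of path, put $\zeta_q(t)=\mathrm{Leb}\{q\le t\}$. With primes denoting derivatives in $y$, consider

$$\partial_t\Phi_q+\tfrac12\Phi_q''+\tfrac12\zeta_q(t)(\Phi_q')^2=0,\qquad \Phi_q(1,y)=u(y),$$

$$\partial_t\Gamma_r+\tfrac12\Gamma_r''+\tfrac12\zeta_r(t)\big((\Gamma_r')^2-1\big)=0,\qquad \Gamma_r(t,y)=\log(2\cosh y)\ \text{ for }t\ge\sup r.$$

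For finite step paths these are solved by the Hopf–Cole transform. The solutions extend by continuity to $\mathcal Q$ and $\mathcal R$ (Sections 2.2 and 2.3). With $\infty\cdot0=0$, set

$$V(q)=\Phi_q(0,0),\qquad J_q(r)=\Gamma_r(0,0)-\frac12\int_0^1r(1-q),\qquad \mathcal S(q)=\sup_{r}J_q(r).$$

The supremum is the same over $\mathcal R$ and over finite step paths. We use the following result, which is the main theorem of [12] written for the counting measure.

PROPOSITION 2.1. *For all $\alpha>0$ and bounded Borel $u$, $F_N/N$ converges in probability and in mean to $\mathcal P=\inf_{q\in\mathcal Q}\{\alpha V(q)+\mathcal S(q)\}$.*

Since $\mathcal S$ is lower semicontinuous and $\mathcal S(1)=\infty$, the infimum is attained at some $q^*\not\equiv1$. Fix such a minimizer. By Lemma 2.5 below, $J_{q^*}$ has a unique maximizer $r^*$. Put

$$\chi(q)=\int_0^1(1-q),\qquad a_j(q)=\partial_y^j\Phi_q(0,0),$$

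and write $q_0=q^*(0)$, $r_0=r^*(0)$, $\chi^*=\chi(q^*)>0$ and $a=a_1(q^*)$.

THEOREM 2.2. *Let $\alpha>0$, let $u$ be bounded and Borel, and set*

$$\tau^2=\alpha\operatorname{Var}\Phi_{q^*}(q_0,q_0^{1/2}z)+\operatorname{Var}\Gamma_{r^*}(r_0,r_0^{1/2}z)-q_0r_0.$$

*Then $N^{-1}\operatorname{Var}F_N\to\tau^2$, and*

$$N^{-1/2}(F_N-\mathbf EF_N)\xrightarrow{(\mathcal L)}\mathcal N(0,\tau^2).$$

*Moreover, $\tau=0$ if $a=0$, and $\tau^2\ge\frac12(\alpha\chi^*a^2)^2$ otherwise. In particular, $\tau>0$ for every $\alpha$ when $u$ is monotone and nonconstant, and $\tau=0$ when $u$ is even.*

REMARK 2.3. In the regime of [16], $q^*$ and $r^*$ can be taken to be the constant solutions $q,r$ of the replica symmetric equations. Then

$$\tau^2=\alpha\operatorname{Var}\log\mathbf E_{z'}e^{u(q^{1/2}z+(1-q)^{1/2}z')}+\operatorname{Var}\log\cosh(r^{1/2}z)-qr.$$

This corrects the constant printed in [16], Theorem 3.2. When $\mathbf E[ze^{u(z)}]\neq0$ and $\alpha\to0$, that constant is of order $\alpha$, whereas $\tau^2$ is of order $\alpha^2$. In that regime $\mathbf EF_N=N\mathcal P+O(1)$ by [15], so one may center at $N\mathcal P$. We do not claim this for general $\alpha$.

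2.2. *The pattern functional.* We recall some standard facts, first for step paths and smooth $u$. Let $X$ solve $dX_t=\zeta_q(t)\Phi_q'(t,X_t)\,dt+dB_t$ with $X_0=0$, and let $\nu_q$ be the law of $X_1$. The process $\Phi_q'(t,X_t)$ is a martingale. Hence $\nu_q$ has mean $\chi(q)a_1(q)$, and $\varrho_q(t)=\mathbf E\Phi_q'(t,X_t)^2$ has derivative $\mathbf E\Phi_q''(t,X_t)^2$. For $q_\lambda=q+\lambda(p-q)$,

$$\frac{d}{d\lambda}V(q_\lambda)=-\frac12\int_0^1\varrho_{q_\lambda}(q_\lambda(s))\,(p-q)(s)\,ds.\tag{1}$$

From any starting point, the Girsanov density of $X$ is $\exp\int\zeta_q\,d\Phi_q(t,B_t)$. Since $\zeta_q$ is monotone, it lies in $[e^{-2D},e^{2D}]$. Thus replacing $u$ by $\tilde u$ changes $\Phi_q(t,y)$ by at most $C\,\mathbf E|u-\tilde u|(y+(1-t)^{1/2}z)$. Itô's formula for $e^{\Phi_q(t,X_t)}$ and the martingale property give

$$|\Phi_q'(t,y)|\le C(1-t)^{-1/2}.\tag{2}$$

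By these bounds and interior parabolic estimates, the law of $X$, and $\Phi_q$ with its $y$-derivatives on $[0,1)\times\mathbb R$, extend continuously to all $q\in\mathcal Q$ and all Borel $|u|\le D$, for the norm $\|u\|$.

Before time $q(0)$, $\Phi_q$ solves the backward heat equation. So for $0\le t\le q(0)$,

$$\xi_q(t):=\sum_{j\ge1}\frac{a_j(q)^2}{j!}t^j=\operatorname{Var}\Phi_q(t,t^{1/2}z),\qquad \xi_q'(t)=\varrho_q(t).$$

We write $\xi=\xi_{q^*}$ and $\rho=\xi'(q_0)\ge a^2$.

Let $R$ be the overlap array of the Ruelle cascade in which $R_{1,2}$ has quantile function $q$, with $R_{l,l}=1$. Given $R$, let $X^1,X^2,\dots$ be copies of $X$ such that $X^l$ and $X^{l'}$ coincide until time $R_{l,l'}$ and then evolve independently. Denote the expectation by $\mathbf E_q$. This law is continuous in $q$.

For step paths, $V(q)=\mathbf E\log\langle e^{u(S)}\rangle$, where $S$ is the Gaussian field of covariance $R$ on the cascade. After reweighting the cascade by $e^{u(S)}$, $(R,(S^l)_l)$ has the law of $(R,(X^l_1)_l)$; see [13], Theorems 2.9 and 4.4, and [3]. This representation gives, for $|v|\le2D$,

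$$|V_{u+v}(q)-V(q)-\nu_q(v)|\le C\|v\|^2,\tag{3}$$

where $V_{u+v}$ is the functional for the potential $u+v$. We also use the fact that, for $t$ in the support of $R_{1,2}$, any given number of replicas have all their mutual overlaps arbitrarily close to $t$ with positive probability.

Write $p\succeq q$ if $\int_s^1p\ge\int_s^1q$ for all $s$. Set $p^\varepsilon=p\mathbf 1_{[\varepsilon,1)}$, and abbreviate $(q^*)^\varepsilon$ to $q^\varepsilon$.

LEMMA 2.4. (i) *If $p\succeq q$, then $V(p)\le V(q)$.*

(ii) *For all $p$, $V(p)+\frac\varepsilon2\xi_p(p(0))\le V(p^\varepsilon)+C\varepsilon^2$. Also $V(q^\varepsilon)\le V(q^*)+\frac\varepsilon2\xi(q_0)+o(\varepsilon)$.*

(iii) *Let $a\ne0$. If $p\succeq q^*$ and $p\neq q^*$, then $V(p)<V(q^*)$. For every $\delta>0$ there is $\eta>0$ such that, for all $p\succeq q^*$,*

$$V(q^*)-V(p)\ge\tfrac12(1-\delta)\rho\,\min\{\chi^*-\chi(p),\eta\}.$$

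PROOF. If $p\succeq q$, then $\int f\,(p-q)\ge0$ for every nondecreasing $f\ge0$. So (1) gives, for any $t<1$,

$$V(q)-V(p)\ge\frac12\int_0^1\!\!\int_0^1\varrho_{q_\lambda}(q_\lambda\wedge t)\,(p-q)\,ds\,d\lambda\ge0.\tag{4}$$

This passes to Borel $u$ and proves (i).

We have $\zeta_{p^\varepsilon}=\zeta_p\vee\varepsilon$. Hence $V(p^\varepsilon)=\varepsilon^{-1}\log\mathbf E\exp(\varepsilon\Phi_{p^\varepsilon}(t,t^{1/2}z))$ for $t\le p(\varepsilon)$. For the first part of (ii), take $t=p(0)$ and use $\Phi_{p^\varepsilon}\ge\Phi_p$. For the second, take $t=p(\varepsilon)$, where the two functions coincide, and use $\mathbf E\Phi_p(t,t^{1/2}z)\le V(p)$.

For (iii), take $q=q^*$. For small $\lambda$ we have $a_1(q_\lambda)\ne0$. Each $\Phi_{q_\lambda}(t,\cdot)$ is then bounded and nonconstant, so $\varrho_{q_\lambda}$ has a positive derivative on $(0,1)$. If $V(p)=V(q)$, (4) forces $\int_{\{q_\lambda>t\}}(p-q)=0$ for a.e. $t$. Integrating in $t$ gives $\int q_\lambda(p-q)=0$ for a.e. small $\lambda$, whence $p=q$.

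Next take $t=q_0$ in (4). Since $p<q^*$ wherever $q_\lambda<q_0$, we get

$$V(q^*)-V(p)\ge\tfrac12(\chi^*-\chi(p))\int_0^1\varrho_{q_\lambda}(q_0)\,d\lambda.$$

This gives the last claim for $p$ near $q^*$. For the other $p$, the left side is bounded below by compactness, and it suffices to take $\eta$ small. □

2.3. *The entropy functional.* For a finite step path $r$, let $dY_t=\zeta_r\Gamma_r'(t,Y_t)\,dt+dB_t$ with $Y_0=0$. The function $\pi_r(t)=\mathbf E\Gamma_r'(t,Y_t)^2$ is nondecreasing, and along a segment of paths

$$\frac{d}{d\lambda}J_q(r_\lambda)=\frac12\int_0^1\dot r_\lambda\,\big(q-\pi_{r_\lambda}(r_\lambda)\big).\tag{5}$$

The function $\Gamma_r(t,\cdot)$ is even, convex and 1-Lipschitz. For $s>0$ and $T\ge r(s)$, the comparison principle gives

$$\log(2\cosh y)\le\Gamma_r(T,y)\le s^{-1}\log(2\cosh sy).$$

In particular,

$$\Gamma_r(0,0)\le r(s)^{1/2}+s^{-1}\log2.\tag{6}$$

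The two bounds on $\Gamma_r(T,y)$ differ by at most $s^{-1}e^{-2s|y|}$. Before time $T$, $\Gamma_r-\Gamma_{r\wedge T}$ solves a linear equation whose drift points away from $0$. Hence

$$0\le(\Gamma_r-\Gamma_{r\wedge T})(t,y)\le s^{-1}\mathbf Ee^{-2s|B_{T-t}|}\le Cs^{-2}(T-t)^{-1/2}.$$

It follows that $\Gamma_r$, $\Gamma_r'$ and $\pi_r$ extend continuously to $r\in\mathcal R$, locally uniformly in their arguments. Formula (5) remains valid for variations supported where the paths are bounded. Moreover, $J_q$ is upper semicontinuous and $J_q(r\wedge T)\to J_q(r)$.

The concavity of $J_q$ is due to Chen, Issa and Mourrat [5]. We need a strict version, which we obtain by making their Hessian argument quantitative.

LEMMA 2.5. *If $q\not\equiv1$, then $J_q$ has a unique maximizer in $\mathcal R$, and every maximizing sequence converges to it.*

PROOF. Let $r$ take the distinct positive values $t_l$ on intervals $[s_l,s_{l+1})$ of length $w_l$. Put $U_l(t,y)=\mathbf E[\Gamma'(t_l,Y_{t_l})^2\mid Y_t=y]$.

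Along $Y$, the drifts of $\Gamma''$ and $1-\Gamma'^2$ are $-\zeta\Gamma''^2$ and $-\Gamma''^2$, and their terminal values agree. Thus $\zeta(1-\Gamma'^2)\le\Gamma''\le1-\Gamma'^2$. For $y\ge0$ this gives $\zeta\tanh y\le\Gamma'\le\tanh y$, and then

$$U_l'(t_l,y)\ge2s_{l+1}^2f(y),\qquad f(y)=\tanh y/\cosh^2y.$$

On $y>0$, the function $v=U_l'$ solves $\partial_tv+\frac12v''+\zeta\Gamma'v'+\zeta\Gamma''v=0$, with $v(t,0)=0$. Since $f''\ge-8f$ and $\zeta\Gamma'f'\ge-2f$, comparison yields

$$U_l'(t,y)\ge2s_{l+1}^2e^{-6(t_l-t)}f(y),\qquad y\ge0.\tag{7}$$

By (5), the Hessian of $-J_q$ in the variables $t_l$ is the symmetric matrix $A_{lj}=\frac12w_l\,\partial_{t_j}U_l(0,0)$. For $j>l$ and $t\le t_l$ we have $\partial_{t_j}\Gamma'=-\frac12w_jU_j'$. Hence

$$\partial_{t_j}U_l(0,0)=-\frac{w_j}2\,\mathbf E\Big[2(\Gamma'U_j')(t_l,Y_{t_l})+\int_0^{t_l}\zeta\,(U_j'U_l')(t,Y_t)\,dt\Big]\le0.$$

Adding a constant to $r$ amounts to starting $Y$ from a Gaussian point. So, by (7),

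$$\sum_jA_{lj}=\tfrac14w_lU_l''(0,0)\ge\tfrac12w_ls_{l+1}^2e^{-6t_l}.$$

A symmetric matrix with nonpositive off-diagonal entries dominates the diagonal matrix of its row sums. Therefore $J_q(r)+\frac1{72}\int s^2e^{-6r(s)}ds$ is concave. By approximation, for all $r,\tilde r\in\mathcal R$,

$$\mathcal S(q)\ge\frac{J_q(r)+J_q(\tilde r)}2+\frac1{144}\int_0^1s^2\big(e^{-3r}-e^{-3\tilde r}\big)^2ds.$$

This gives uniqueness. By (6), a maximizing sequence is bounded at any $s>0$ with $q(s)<1$. Helly's theorem and upper semicontinuity finish the proof. □

For $h\le r_0$, set $\theta(h)=\operatorname{Var}\Gamma_{r^*}(h,h^{1/2}z)$. This is a power series with nonnegative coefficients and no linear term. Its derivative $\theta'=\pi_{r^*}$ is strictly increasing, and $\tau^2=\alpha\xi(q_0)+\theta(r_0)-q_0r_0$.

LEMMA 2.6. (i) *$\theta'(h)<q_0$ for $h<r_0$.*

(ii) *$\alpha V(q^\varepsilon)+\mathcal S(q^\varepsilon)\le\mathcal P+\varepsilon\tau^2/2+o(\varepsilon)$. In particular, $\tau^2\ge0$.*

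(iii) *If $a=0$, then $\tau=0$.*

PROOF. (i) Lower $r^*$ by $r_0-h$ on $[0,s)$. By (5), $J_{q^*}$ increases by at least $\frac12s(r_0-h)(\theta'(h)-q_0-o(1))$ as $s\to0$. So $\theta'\le q_0$ on $[0,r_0)$, and we conclude by strict monotonicity.

(ii) Let $r_\varepsilon$ maximize $J_{q^\varepsilon}$. By (5) it vanishes on $[0,\varepsilon)$. Since $J_{q^*}(r_\varepsilon)\ge J_{q^\varepsilon}(r_\varepsilon)\ge J_{q^\varepsilon}(r^*)\to\mathcal S(q^*)$, we have $r_\varepsilon\to r^*$.

Put $h_\varepsilon=r_\varepsilon(\varepsilon)$, so that $\limsup h_\varepsilon\le r_0$. Fix $h<r_0$. If $h_\varepsilon<h$ and $\varepsilon$ is small, then by (5) and (i), replacing $r_\varepsilon$ by $r_\varepsilon\vee h$ on $[\varepsilon,1)$ strictly increases $J_{q^\varepsilon}$. Hence $h_\varepsilon\to r_0$. Now

$$\Gamma_{r_\varepsilon}(0,0)=\varepsilon^{-1}\log\mathbf E\exp\big(\varepsilon\Gamma_{r_\varepsilon}(h_\varepsilon,h_\varepsilon^{1/2}z)\big)-\varepsilon h_\varepsilon/2.$$

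Expanding in $\varepsilon$, we obtain

$$\mathcal S(q^\varepsilon)=J_{q^*}(r_\varepsilon\vee h_\varepsilon)+\tfrac\varepsilon2\big(\theta(r_0)-q_0r_0\big)+o(\varepsilon).$$

The first term is at most $\mathcal S(q^*)$, and Lemma 2.4(ii) gives the claim.

(iii) Let $t\downarrow q_0$, put $e_t=\int(t-q^*)_+>0$, and let $\tilde r_t$ maximize $J_{q^*\vee t}$. By (5) and the monotonicity of $\pi$, averaging a path over $\{q^*<t\}$ does not decrease $J_{q^*\vee t}$. So $\tilde r_t$ is constant on this interval, and

$$\mathcal S(q^*)\le\mathcal S(q^*\vee t)=J_{q^*}(\tilde r_t)+\tfrac12\tilde r_t(0)e_t.$$

By (6), $\tilde r_t(0)$ is bounded. Hence $\tilde r_t\to r^*$ and $\limsup\tilde r_t(0)\le r_0$. By (1), $V(q^*\vee t)=V(q^*)-\frac12(\rho+o(1))e_t$. The minimality of $q^*$ now gives $\alpha\rho\le r_0$.

If $a=0$, neither $\xi$ nor $\theta$ has a linear term. Thus $\alpha\xi(q_0)\le\alpha\rho q_0/2\le q_0r_0/2$ and $\theta(r_0)\le r_0\theta'(r_0)/2\le q_0r_0/2$, so $\tau^2\le0$. □

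**3. Cavity computations.**

3.1. *Two auxiliary systems.* Let $h_j$, $j\ge1$, be independent centered Gaussian fields on $\Sigma_N$ with covariances $R_{1,2}^j$. Put $h^x=c_N\sum_j2^{-j}x_jh_j$, where the coordinates of $x$ are independent and uniform on $[1,2]$. For an arbitrary function $H$ on $\Sigma_N$, the *plain system* is

$$\Psi^x(H)=\hat{\mathbf E}\log\sum_\sigma e^{H(\sigma)+h^x(\sigma)},\qquad c_N=N^{1/8}.$$

Here $\hat{\mathbf E}$ integrates the auxiliary randomness at fixed $H$ and $x$.

Next, consider a step path $\tilde q<1$ on a partition $0=s_0<\dots<s_{K+1}=1$. Let $(v_\beta)_{\beta\in\mathbb N^K}$ be a Ruelle cascade with parameters $s_1,\dots,s_K$. Attach independent standard Gaussian vectors of $\mathbb R^N$ to the vertices of its tree, and let $z_l(\beta)$ be the one at the ancestor of $\beta$ of depth $l$. For $0\le l\le K$, put

$$\mu_l=\frac{\sigma\cdot z_l(\beta)}N,\qquad\kappa_l=1-\int_{s_l}^1\tilde q>s_l,\qquad f_l(\mu)=\max_{b_-\le b\le b_+}\Big(b\mu-\frac{\kappa_lb^2}2\Big),$$

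where $0<b_-<1$ and $b_+>2/\min_l(\kappa_l-s_l)$. The *enriched system* is

$$\Psi^x(H)=\hat{\mathbf E}\log\sum_{\sigma,\beta}v_\beta\exp\Big(H+h^x+\sum_l\big(Nf_l(\mu_l)+c_N^2x_l'\mu_l\big)\Big),\qquad c_N=N^{1/3},$$

where the $x'_l$ are further coordinates of $x$.

In both systems, set $\Psi=\mathbf E_x\Psi^x$, so that $|\Psi^x-\Psi|=O(c_N^2)$. Let $\langle\cdot\rangle$ be the Gibbs average, and let $p=p(H,x)\in\mathcal Q$ be the quantile function of $R_{1,2}\vee0$ under $\hat{\mathbf E}\langle\cdot\rangle$. We write $A\approx A'$ when $\sup_H\mathbf E_x|A-A'|\to0$.

At fixed $H$ and $x$, the logarithms above have variance $O(c_N^2)$ and $O(N)$ respectively. For the second one, condition on $z_0$ and $h^x$. The invariance of the cascade bounds the conditional variance by a constant, and the conditional mean is $O(N^{1/2})$-Lipschitz.

In both cases the fluctuations are $o(c_N^2)$. The usual convexity argument ([13], Theorem 3.3) therefore gives, with $A_j=2^jh_j/(c_Nx_j)$,

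$$\hat{\mathbf E}\big\langle|A_j-1+\hat{\mathbf E}\langle R_{1,2}^j\rangle|\big\rangle\approx0,\tag{8}$$

and likewise $\hat{\mathbf E}\langle|\mu_l-\hat{\mathbf E}\langle\mu_l\rangle|\rangle\approx0$. Integration by parts in $h_1$ gives, for every deterministic $v\in\mathbb R^N$,

$$\hat{\mathbf E}\langle(v\cdot\hat\sigma^1-v\cdot\hat\sigma^2)^2\rangle\le4|v|^2/c_N.\tag{9}$$

PROPOSITION 3.1. *Let $q\in\mathcal Q$. The parameters of the enriched system can be chosen, depending on $N$, so that (8) holds, $|\Psi^x-\Psi|=o(N)$, and uniformly in $H$ and $y\in\mathbb R^N$:*

(a) *$\Psi(H)\ge\log\sum_\sigma e^{H}-o(N)$;*

(b) *$\Psi(y\cdot\sigma)\le\sup_r\{\sum_i\Gamma_r(0,y_i)-\frac N2\int r(1-q)\}+o(N)$;*

(c) *$\operatorname{dist}(p,\{p':p'\succeq q\})\approx0$.*

PROOF. First fix $\tilde q\le q$ and $b_\pm$. Since $f_l(\mu)\ge b_-\mu-b_-^2/2$, Jensen's inequality gives (a) with error $(K+1)b_-^2N/2$.

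For (b), restrict the maxima defining the $f_l$ to a fine finite grid. By concentration they can then be moved outside $\hat{\mathbf E}\log$, and the perturbations can be dropped, at a cost $o(N)$. For fixed $(b_l)$, let $r=\sum_{i\le l}b_i^2$ on $[s_l,s_{l+1})$. The cascade formula gives the value

$$\sum_i\Gamma_r(0,y_i)-\frac N2\sum_l(\kappa_l-s_l)b_l^2,$$

and $\sum_l(\kappa_l-s_l)b_l^2=\int r(1-\tilde q)\ge\int r(1-q)$.

For (c), let $E_l$ be the event that $\beta^1$ and $\beta^2$ share their ancestor of depth $l$. By invariance it has probability $1-s_l$. Put $\bar\mu=\hat{\mathbf E}\langle\mu_l\rangle$ and $\bar b=f_l'(\bar\mu)$, which is the projection of $\bar\mu/\kappa_l$ on $[b_-,b_+]$. Integration by parts and the concentration of $\mu_l$ give

$$\bar\mu\approx\bar b\,\big(1-\hat{\mathbf E}\langle R_{1,2}\mathbf 1_{E_l}\rangle\big),\qquad\bar\mu^2\le N^{-1}\hat{\mathbf E}\langle|z_l|^2\rangle\approx1+s_l\bar\mu\bar b.$$

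Up to negligible errors, the second relation gives $\bar\mu\le1+s_lb_+<\kappa_lb_+$, and so $\bar\mu\le\kappa_l\bar b$. The first then gives

$$\int_{s_l}^1\tilde q\le\hat{\mathbf E}\langle R_{1,2}\mathbf 1_{E_l}\rangle\le\int_{s_l}^1p,$$

where the last step is a rearrangement. As $s\mapsto\int_s^1p$ is concave, the inequality extends to all $s$.

Finally, let $\tilde q\to q$ and $(K+1)b_-^2\to0$ slowly enough with $N$. □

We call this the enriched system for $q$. In it we replace $p$ by a nearest path $p'\succeq q$, still denoted by $p$. By (c), this does not affect the asymptotic statements below.

3.2. *Adding one pattern.* Let $g$ be a new pattern and $S=g\cdot\hat\sigma$. Let $\langle\cdot\rangle_g$ be the Gibbs average for $H+u(S)$, and set

$$L(g)=\Psi^x(H+u(S))-\Psi^x(H)=\hat{\mathbf E}\log\langle e^{u(S)}\rangle.$$

Let $L_j=\mathbf E_g\nabla^jL$ be its Hermite coefficients, so that $\operatorname{Var}_gL=\sum_{j\ge1}\|L_j\|^2/j!$. Put $\mathbf m_j=\hat{\mathbf E}\langle\hat\sigma^{\otimes j}\rangle$.

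For a centered $\varphi$ in Gaussian $L^2(\mathbb R^N)$, let $\mathbf v=\nabla(-\mathcal L)^{-1}\varphi$, where $\mathcal L$ is the Ornstein–Uhlenbeck generator. Define

$$w_\varphi(\sigma,g)=(g\cdot\hat\sigma)(\hat\sigma\cdot\mathbf v(g))-\hat\sigma\cdot\nabla\mathbf v(g)\hat\sigma.$$

This is the Gaussian divergence of $(\hat\sigma\cdot\mathbf v)\hat\sigma$, while $\varphi$ is that of $\mathbf v$. In particular $\|w_\varphi(\sigma,\cdot)\|\le\|\varphi\|$, and so

$$\mathbf E_g\langle w_\varphi^2\rangle_g\le e^{2D}\|\varphi\|^2.\tag{10}$$

Call a sequence $(H_N,x_N)$ *regular* if the errors in (8), and in (c) when relevant, tend to zero, and $p$ converges. For bounded quantities, it is enough to check $A\approx A'$ along regular subsequences.

Along a regular sequence, (8) gives the Ghirlanda–Guerra identities, with any bounded deterministic function of the replicas as test function. By Panchenko's theorems ([13], Chapter 2), an exchangeable Gram array satisfying these identities has nonnegative entries and is, off the diagonal, the cascade array determined by the law of $R_{1,2}$.

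LEMMA 3.2. *The following statements hold in both systems.*

(i) *We have $\sup_g|p(H+u(S),x)-p(H,x)|_{L^1}\approx0$ and $\mathbf E_gL\approx V(p)$. For a bounded continuous function $f$ of $n$ replicas,*

$$\mathbf E_g\hat{\mathbf E}\langle f(R,S^1,\dots,S^n)\rangle_g\approx\mathbf E_pf(R,X_1^1,\dots,X_1^n).$$

(ii) *Uniformly in $\|\varphi\|\le2D$, $\ \mathbf E_g\hat{\mathbf E}\langle w_\varphi\rangle_g\approx\chi(p)\,\mathbf E_g[\varphi L]$.*

(iii) *The series for $\operatorname{Var}_gL$ converges uniformly in $N,H,x$. Along a regular sequence with $p\to p_\infty$,*

$$\|L_j-a_j(p_\infty)\mathbf m_j\|\to0,\qquad\limsup\|\mathbf m_j\|^2\le p_\infty(0)^j.$$

PROOF. The density of $\langle\cdot\rangle_g$ with respect to $\langle\cdot\rangle$ is at most $e^{2D}$. So by (8) the $A_j$ have asymptotically the same means under both, which proves the first claim.

For the other claims we may take $u$ smooth. Indeed, replacing $u$ by $\tilde u$ in the new pattern changes each quantity, and $L$ in $L^2$, by $O(\|u-\tilde u\|)$. Approximate the logarithm and the negative powers of $\langle e^{u(S)}\rangle\in[e^{-D},e^D]$ by polynomials, and integrate in $g$. This leaves averages of continuous functions of finitely many overlaps, and (i) follows.

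For (ii), integration by parts gives

$$\mathbf E_g\langle w_\varphi\rangle_g=\mathbf E_g\big\langle(\hat\sigma^1\cdot\mathbf v)\big(u'(S^1)-R_{1,2}u'(S^2)\big)\big\rangle_g.$$

Apply $\hat{\mathbf E}$. By (9) at fixed $g$, we may replace $\hat\sigma^1\cdot\mathbf v$ by $\hat\sigma^2\cdot\mathbf v$ in the second term. With $f=(\hat\sigma\cdot\mathbf v)u'(S)$, we are left with

$$\mathbf E_g\hat{\mathbf E}\langle f(\sigma^1)(1-R_{1,2})\rangle_g=\mathbf E_g\hat{\mathbf E}\langle fA_1\rangle_g\approx\chi(p)\,\mathbf E_g[\mathbf v\cdot\nabla L]=\chi(p)\,\mathbf E_g[\varphi L].$$

In (iii), uniform convergence follows from $|\nabla L|\le\sup|u'|$. We claim that, for a continuous function $G$ of finitely many overlaps,

$$\big\|\hat{\mathbf E}\langle G\,\hat\sigma^{l_1}\otimes\dots\otimes\hat\sigma^{l_j}\rangle-\hat{\mathbf E}\langle G\rangle\,\mathbf m_j\big\|\to0.\tag{11}$$

Changing one index $l_i$ has a negligible effect, for any bounded $G$. To see this, write the squared norm of the difference with an independent copy of the system, and use (9). So we may assume that all $l_i=1$.

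Let $f(\sigma)$ be the scalar product of $\hat\sigma^{\otimes j}$ with a deterministic unit tensor. The same argument gives $\hat{\mathbf E}\langle|f(\sigma^1)-f(\sigma^2)|\rangle\to0$. Reweight $\hat{\mathbf E}\langle\cdot\rangle$ by $2+f(\sigma^1)$. The overlap array remains asymptotically exchangeable. The Ghirlanda–Guerra identities, with this factor in the test function, show that it still satisfies the identities, with the same law for $R_{1,2}$. Its limit is therefore unchanged, which proves (11).

Now differentiate $L$ $j$ times and use polynomial approximation again. Up to a small error, $L_j$ is a finite sum of averages as in (11). The same sum without the tensors approximates $\partial_y^j\mathbf E_g\hat{\mathbf E}\log\langle e^{u(y+S)}\rangle$ at $y=0$, which tends to $a_j(p_\infty)$.

Finally, take $G\ge0$ with positive limiting mean, supported where all overlaps among $n$ replicas are at most $p_\infty(0)+1/n$. Averaging (11) over $l_1,\dots,l_j\le n$ gives $\limsup\|\mathbf m_j\|^2\le(p_\infty(0)+2/n)^j$. □

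**4. The mean overlap.** To use Lemma 3.2(ii) we must identify $\chi(p)$ in the plain system. We first identify $\nu_p$, whose mean is $\chi(p)a_1(p)$. We then show that $\nu_p$ determines $a_1(p)$. For smooth $u$ this is the identity $a_1(p)=\nu_p(u')$. For rough $u$ we count many nearby replicas, in the spirit of [14].

Let $n\geq2$, let $f$ be bounded and continuous on $\mathbb R^n$, and let $\omega\ge0$ be a continuous function of an $n\times n$ correlation matrix $R$. Write $\Lambda_f(R)=\log\int e^f\,d\mathcal N(0,R)$ and $I(R)=\log2+\sum_{l=2}^n\mathsf h((1-R_{1,l})/2)$, where $\mathsf h$ is the binary entropy. Set

$$\mathcal D(p)=\mathbf E_p\big[\omega(R)\big(f(X_1^1,\dots,X_1^n)-\Lambda_f(R)-3I(R)/\alpha\big)\big].$$

Let $\mathcal A$ be the closed set of paths at which all these functionals are nonpositive.

LEMMA 4.1. *In the plain system with $H=H_M$, the path $p$ approaches $\{p'\in\mathcal A:\nu_{p'}=\nu_{q^*}\}$ in probability. If $a\ne0$, then $q^*\in\mathcal A$.*

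PROOF. Consider either system, with $H=H_k$ and $M/2\le k\le M$. At most $e^{NI(R)}$ tuples of configurations have given overlaps $(R_{1,l})_l$. By Markov's inequality and a union bound, with probability tending to one all tuples satisfy

$$\sum_{j\le k}f(S_j^1,\dots,S_j^n)\le k\Lambda_f(R)+NI(R)+N^{1/2}.$$

Apply Lemma 3.2(i) to each pattern in turn. We get

$$\mathbf E\,\mathcal D(p)_+^2=\mathbf E\Big[\mathcal D(p)_+\,\hat{\mathbf E}\Big\langle\omega\Big(\frac1k\sum_{j\le k}f(S_j^1,\dots,S_j^n)-\Lambda_f-\frac{3I}\alpha\Big)\Big\rangle\Big]+o(1)\le o(1).$$

By compactness, $p$ approaches $\mathcal A$.

Let $v$ be bounded and continuous. By Proposition 2.1 and (3), the limiting free energy for $u\pm\varepsilon v$ is at most $\mathcal P\pm\varepsilon\alpha\nu_{q^*}(v)+O(\varepsilon^2)$. By Jensen's inequality, $\hat{\mathbf E}\langle M^{-1}\sum_kv(S_k)\rangle\to\nu_{q^*}(v)$ in probability in the plain system. The preceding argument, with the weight $\nu_p(v)-\nu_{q^*}(v)$, then gives $\mathbf E(\nu_p(v)-\nu_{q^*}(v))^2\to0$.

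In the enriched system for $q^*$, Propositions 2.1 and 3.1 give

$$\sum_{k<M}\mathbf EV(p(H_k,x))=\mathbf E\Psi(H_M)-\Psi(0)+o(N)\ge MV(q^*)-o(N).$$

If $a\ne0$, Lemma 2.4(iii) shows that $p(H_k,x)\to q^*$ in probability for some $k=k_N\ge M/2$. Hence $q^*\in\mathcal A$. □

Write $\Delta_su=u(\cdot+s)-u$.

LEMMA 4.2. *Suppose that, for some $p\in\mathcal A$, $\zeta_p$ is constant on no interval $[t,1)$. Then*

$$\liminf_{s\downarrow0}\ s^{-1}\|\Delta_su\|^2=0.\tag{12}$$

PROOF. Take $t=1-d<1$ in the support of $d\zeta_p$, with $d$ small. Then $\zeta_p(t)\ge m$ for a fixed $m>0$. Put $j=\lceil\log(1/d)\rceil$. Let $K_y$ be the law of $X_1$ given $X_t=y$. Its mean is $\bar y=y+b\int_t^1\zeta_p$, where $b=\Phi_p'(t,y)$.

STEP 1. Let $\omega$ concentrate at the matrix $R^t$ whose off-diagonal entries all equal $t$, and optimize over $f$. If $P_n$ is the law of $n$ endpoints that are conditionally independent given $X_t$, we find

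$$\mathrm{KL}(P_n\,|\,\mathcal N(0,R^t))\le3\big(\log2+n\mathsf h(d/2)\big)/\alpha.$$

Apply the chain rule. As $l\to\infty$, the conditional laws of coordinate $l$ given the previous ones, computed under the two measures, converge almost surely under the first to $K_y$ and $\mathcal N(\bar y,d)$, with $y=X_t$. Lower semicontinuity and Fatou's lemma give

$$\mathbf E\,e(X_t)\le Cdj,\qquad e(y)=\mathrm{KL}(K_y\,|\,\mathcal N(\bar y,d)).\tag{13}$$

STEP 2. Put $\tilde u(y')=u(y')-b(y'-\bar y)$ and $\Lambda(\lambda)=\log\mathbf Ee^{\lambda\tilde u(\bar y+d^{1/2}z)}$. For smooth $u$, recall from [2] that

$$\Phi_p(t,y)=\sup_v\mathbf E\Big[u\Big(y+B_1-B_t+\int_t^1\zeta_pv\Big)-\frac12\int_t^1\zeta_pv^2\Big].$$

The optimal control $\Phi_p'(s,X_s)$ has mean $b$, so $\Phi_p(t,y)+\frac12b^2\int_t^1\zeta_p\le K_y(\tilde u)$. The substitution $v\mapsto v+b$ shows that the left side is the value of the same control problem for $\tilde u$, started at $\bar y$. Since $\zeta_p\ge m$, this value is at least $\Lambda(m)/m$. Thus $\Lambda(m)\le mK_y(\tilde u)$, and this passes to Borel $u$.

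The entropy inequality gives $\frac m2K_y(\tilde u)\le e(y)+\Lambda(m/2)$. Hence

$$\frac{m^2}4\min_{[0,m]}\Lambda''\le\Lambda(m)-2\Lambda(m/2)\le2e(y).$$

Now $\Lambda''$ is the variance of $\tilde u$ under a tilted Gaussian law. By (2), this law has density at least $cd^{-1/2}$ on $|y'-y|\le3d^{1/2}$. So on this interval $u$ differs from an affine function by at most $Ce(y)$ in mean square.

STEP 3. Second differences annihilate affine functions, and the law of $X_t$ dominates $e^{-2D}\mathcal N(0,t)$. Integrating in $y$ and using (13), we get

$$\|\Delta_s^2u(\cdot+s')\|^2\le Cdj\qquad\text{for }0\le s\le d^{1/2},\ 0\le s'\le jd^{1/2}.$$

Here the Gaussian weights involved are comparable on $|y|\le d^{-1/4}$, and the rest of the line is negligible.

Write $\Delta_{js}u$ as a sum of $j$ translates of $\Delta_su$. For $s=d^{1/2}$, this gives $\|\Delta_su\|\le2D/j+Cj(dj)^{1/2}\le C/j$. Iterating $2\Delta_s=\Delta_{2s}-\Delta_s^2$, we obtain for $s=2^{-i}d^{1/2}$

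$$\|\Delta_su\|\le\frac{Cs}{jd^{1/2}}+C(dj)^{1/2}.$$

For $s$ of order $dj^{3/2}$ this yields $\|\Delta_su\|^2/s\le Cj^{-1/2}$. Let $d\to0$. □

PROPOSITION 4.3. *Consider the plain system with $H=H_M$. If $a\ne0$, then $a_1(p)\to a$ and $\chi(p)\to\chi^*$ in probability. If $u$ is not a.e. constant, there is $c_0>0$ such that $\chi(p)\ge c_0$ with probability tending to one.*

PROOF. By Lemma 4.1 and compactness, it suffices to consider a path $p\in\mathcal A$ with $\nu_p=\nu_{q^*}$.

If $\chi(p)=0$, then $\nu_{q^*}$ is standard Gaussian. By convexity in the potential, $V(q^*)\le\nu_{q^*}(u)=\mathbf Eu(z)$. But $\zeta_{q^*}$ is positive near $1$, so strict Jensen gives $V(q^*)>\mathbf Eu(z)$ unless $u$ is a.e. constant. This proves the last claim.

Let $a\ne0$. Comparing means gives $\chi(p)a_1(p)=\chi^*a$. So $p\not\equiv1$, and it remains to prove $a_1(p)=a$. By (3),

$$\Phi_p(0,s)-\Phi_p(0,0)=\nu_p(\Delta_su)+O(\|\Delta_su\|^2),$$

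and similarly for $q^*$. So the claim holds under (12).

Otherwise, by Lemmas 4.1 and 4.2, $\zeta_p$ and $\zeta_{q^*}$ are equal to positive constants $m$ and $m^*$ on some $[t,1)$. Then $\nu_p$ has density $e^{mu}f$, where $f$ is the convolution of $e^{-m\Phi_p(t,y)}\mathbf P(X_t\in dy)$ with $\mathcal N(0,1-t)$. We have $|f'/f|\le C(1+|y|)$, and the Hopf–Cole formula gives

$$a_1(p)=\mathbf E\Phi_p'(t,X_t)=-\frac1m\int e^{mu}f'.$$

The same holds for $q^*$, with $m^*$ and some $f^*$. If $m\ne m^*$, then $u=(m-m^*)^{-1}\log(f^*/f)$ a.e., which implies (12). So $m=m^*$, $f=f^*$ and $a_1(p)=a$. □

**5. Proof of the CLT.**

5.1. *Raising the free energy.* A *strategy* is a sequence $\varphi=(\varphi_k)_{k\le M}$ of centered functions with $\|\varphi_k\|\le2D$, where $\varphi_k$ depends measurably on $g_1,\dots,g_{k-1}$. Let $[\cdot]_\varepsilon$ denote projection on $[-\varepsilon^{1/2},\varepsilon^{1/2}]$. Put

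$$W_k=\sum_{j\le k}\Big[\frac\varepsilon{\chi^*}w_{\varphi_j}(\sigma,g_j)\Big]_\varepsilon,\qquad Q_k=\sum_{j\le k}\|\varphi_j\|^2,\qquad Y_\varphi=\frac1{\chi^*}\sum_{k\le M}\hat{\mathbf E}\langle w_{\varphi_k}(\sigma,g_k)\rangle.$$

The last average is taken in the plain system with $H=H_M$. From now on $\mathbf E$ includes $x$. By (10), $\mathbf EY_\varphi^2\le CN^2$.

For any enriched system, Proposition 3.1(a), Jensen's inequality and (10) give

$$\mathbf E\big(F_N\pm\varepsilon Y_\varphi-\Psi(H_M\pm W_M)\big)_+\le C\varepsilon^{3/2}N+o(N).\tag{14}$$

For a single function $\varphi$, use $e^y\le1+y+y^2$ on $[-1,1]$, (10) and Lemma 3.2. Uniformly in $H$, we obtain

$$\mathbf E_g\Psi\Big(H+u(S)\pm\Big[\frac{\varepsilon w_\varphi}{\chi^*}\Big]_\varepsilon\Big)-\Psi(H)\le\mathbf E_x\Big[V(p)\pm\varepsilon\frac{\chi(p)}{\chi^*}\mathbf E_g[\varphi L]\Big]+C\varepsilon^{3/2}+o(1).\tag{15}$$

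PROPOSITION 5.1. *Uniformly over strategies, $\mathbf E\big(Y_\varphi-Q_M/2-N\tau^2/2\big)_+=o(N)$.*

PROOF. Use the enriched system for $q^\varepsilon$. Then $\chi(p)\le\chi^*+\varepsilon$ and $p^\varepsilon\succeq q^\varepsilon$. By (15) and the Cauchy–Schwarz inequality, an increment of $\Psi(H_k+W_k)-\varepsilon Q_k/2$ has conditional mean at most

$$\mathbf E_x\big[V(p)+\tfrac\varepsilon2\operatorname{Var}_gL\big]+C\varepsilon^{3/2}+o(1).$$

Along regular sequences, Lemma 3.2(iii) gives $\limsup\operatorname{Var}_gL\le\xi_{p_\infty}(p_\infty(0))$. By Lemma 2.4(i) and (ii), the display is therefore at most $V(q^\varepsilon)+C\varepsilon^{3/2}+o(1)$.

The increments are bounded, so their martingale part is $O(N^{1/2})$ in $L^2$. Also $\Psi(0)\le N\mathcal S(q^\varepsilon)+o(N)$. By Lemma 2.6(ii),

$$\limsup_NN^{-1}\mathbf E\Big(\Psi(H_M+W_M)-\frac\varepsilon2Q_M-N\mathcal P-\frac\varepsilon2N\tau^2\Big)_+=o(\varepsilon).$$

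Combine this with (14) and Proposition 2.1, divide by $\varepsilon$, and let $\varepsilon\to0$. □

5.2. *Lowering the free energy.*

PROPOSITION 5.2. *If $a\ne0$, then $\sup_\varphi\mathbf E[Y_\varphi-Q_M/2]\ge N\tau^2/2-o(N)$.*

PROOF. Use the enriched system for $q^*$. We fix a small $\delta>0$, then take $\varepsilon$ small, and then let $N\to\infty$. Constants $C_\delta$ may depend on $\delta$, and all estimates are uniform in $k$. Put

$$\ell=V(q^*)-V(p),\qquad T=\chi^*-\chi(p),\qquad\bar L=\mathbf E_xL,\qquad\bar{\mathbf m}=\mathbf E_x\mathbf m_1.$$

By Lemma 2.4(iii),

$$\ell\ge\tfrac12(1-\delta)\rho\min(T,\eta),\qquad0\le T\le C_\delta\,\ell.\tag{16}$$

STEP 1. We claim that, for large $N$ and all $H$,

$$\operatorname{Var}_g\bar L\ge\xi(q_0)-\rho(q_0-|\bar{\mathbf m}|^2)-\delta-C_\delta\mathbf E_x\ell.\tag{17}$$

If no constant $C_\delta$ works, there is a sequence of counterexamples with $\mathbf E_x\ell\to0$. Along it, $p\to q^*$ in probability with respect to $x$.

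Let $\tilde R$ be the overlap of two independent samples from $\mathbf E_x\hat{\mathbf E}\langle\cdot\rangle$, so that $\mathbf E\tilde R^j=\|\mathbf E_x\mathbf m_j\|^2$. Pass to a subsequence along which $\tilde R$ converges in law to some $\tilde R_\infty$. By Lemma 3.2(iii), $|\tilde R_\infty|\le q_0$ and $\operatorname{Var}_g\bar L\to\mathbf E\xi(\tilde R_\infty)$. Since $\xi'\le\rho$ on $[-q_0,q_0]$, this limit is at least $\xi(q_0)-\rho(q_0-\mathbf E\tilde R_\infty)$. This contradiction proves (17).

STEP 2. For $b\ge0$, define

$$U(H,b)=-\varepsilon^{-1}\log\mathbf E_ze^{-\varepsilon\Psi(H+bz\cdot\sigma)},$$

$$v_k(b)=\inf_\varphi\mathbf E\Big[U(H_k-W_k,b)+\frac\varepsilon2Q_k\Big]-\frac N2(\chi^*-\varepsilon q_0)b^2+N\delta\varepsilon b.$$

Let $\mathbf E_z^\varepsilon$ be the expectation in $z$ reweighted by $e^{-\varepsilon\Psi(H+bz\cdot\sigma)}$. By Gaussian concentration, its density has second moment at most $e^{2\varepsilon^2b^2N}$. In particular $\mathbf E^\varepsilon_z|z|^2\le CN(1+b^2)$. For a bounded $\omega(\sigma)$, which may depend on $x$ and the auxiliary randomness, integration by parts gives

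$$\mathbf E_z^\varepsilon\mathbf E_x\hat{\mathbf E}\Big\langle\omega\,\frac{z\cdot\sigma}N\Big\rangle=b\,\mathbf E_z^\varepsilon\mathbf E_x\Big[\hat{\mathbf E}\langle\omega(\sigma^1)(1-R_{1,2})\rangle-\varepsilon\hat{\mathbf E}\langle\omega\hat\sigma\rangle\cdot\bar{\mathbf m}\Big].\tag{18}$$

Taking $\omega=1$ shows that $v_k$ is $CN$-Lipschitz on bounded sets. Since $U(H,b)\le\Psi(H)+Nb$, we also have $v_k(b)\le v_k(0)-2Nb$ for $b\ge b_1=16/\chi^*$. Consequently

$$\hat v_k:=N^{1/2}\log\int_0^\infty e^{v_k(b)/N^{1/2}}\,b\,db=\sup_bv_k(b)+o(N).$$

We now bound $v_0$. The Gibbs variational principle gives $U(0,b)\le\mathbf E_{\tilde P}\Psi(bz\cdot\sigma)+\varepsilon^{-1}\mathrm{KL}(\tilde P\,|\,\mathcal N(0,I_N))$ for any law $\tilde P$ of $z$. Take the product law whose factors have Gaussian density proportional to $e^{-\varepsilon f_b}$, where $f_b(z)=\Gamma_{r^*}(b^2,bz)$.

Use Proposition 3.1(b) and the law of large numbers, which is uniform over 1-Lipschitz functions. Since $\Gamma_r(0,\cdot)=\Gamma_{r+b^2}(b^2,\cdot)$, we find that $\hat v_0/N$ is at most

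$$\sup_{b\le b_1,\,r}\Big\{J_{q^*}(r+b^2)-\varepsilon\operatorname{Cov}\big(\Gamma_{r+b^2}(b^2,bz),f_b\big)+\frac\varepsilon2\operatorname{Var}f_b+\frac\varepsilon2q_0b^2\Big\}+C\delta\varepsilon+o(1).$$

As $\varepsilon\to0$, near maximizers satisfy $r+b^2\to r^*$, by Lemma 2.5. Any limit point $h$ of $b^2$ is then at most $r_0$, and both the covariance and the variance tend to $\theta(h)$. By Lemma 2.6(i), $q_0h-\theta(h)$ is largest at $r_0$. Thus

$$\hat v_0/N\le\mathcal S(q^*)-\tfrac\varepsilon2\big(\theta(r_0)-q_0r_0\big)+C\delta\varepsilon+o(1).\tag{19}$$

STEP 3. Fix $k$. The functions of $b$ whose infimum is $v_k$ have second derivatives that are locally bounded, uniformly in the strategy, at fixed $N$. So at any point of differentiability of $v_k$, the derivatives along a minimizing sequence converge to $v_k'$. For a.e. $b$, choose from a countable dense family a strategy whose value is within $1/N$ of $v_k(b)$ and whose derivative is within $b$ of $v_k'(b)$.

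Let $\mathbb E$ denote the following joint law. Draw $b$ with density proportional to $be^{v_k(b)/N^{1/2}}$. Draw the patterns and apply the strategy chosen for $b$. Then draw $z$ according to $\mathbf E_z^\varepsilon$, and finally draw $x$. All Gibbs quantities now refer to $H_k-W_k+bz\cdot\sigma$.

The region $b>b_1$ is negligible, and $v_k(b)\ge\sup v_k-o(N)$ with probability tending to one. Put

$$\Theta=\chi^*-\frac{\hat{\mathbf E}\langle z\cdot\sigma\rangle}{Nb}.$$

Let $\psi\ge0$ be smooth and constant near $0$. Integration by parts in $b$ gives $\mathbb E[\psi v_k'/b]\le N^{1/2}\sup|\psi'/b|$, because the boundary term at $0$ is nonpositive. Computing $v_k'$, we obtain

$$\mathbb E[\psi(b)\Theta]\ge\varepsilon\,\mathbb E[\psi(b)(q_0+\delta/b)]-o(1).\tag{20}$$

We also need an upper bound on $\Theta$. Let $G(b)=\mathbf E\Psi(H_k+bz\cdot\sigma)$, with $z$ not reweighted. Since $|W_k|\le M\varepsilon^{1/2}$, Gaussian concentration gives

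$$v_k(b)=G(b)-N\chi^*b^2/2+O(\varepsilon^{1/2}N)\qquad\text{on }[0,b_1].$$

Suppose $b\ge\varepsilon^{1/4}$ and put $b'=b-\varepsilon^{1/4}$. With probability tending to one, for both $b''=b$ and $b''=b'$,

$$\Psi^x(H_k-W_k+b''z\cdot\sigma)=G(b'')+O(\varepsilon^{1/2}N).$$

This follows from bounded differences in the patterns, Gaussian concentration in $z$, and the bound on the density of $\mathbf E^\varepsilon_z$. The left side is convex in $b''$, with derivative $Nb(\chi^*-\Theta)$ at $b$. So $v_k(b')\le v_k(b)+o(N)$ implies

$$-\varepsilon^{1/4}b(\chi^*-\Theta)+\tfrac12\chi^*(b^2-b'^2)\le C\varepsilon^{1/2}.$$

Hence, outside an event of vanishing probability,

$$b\,\Theta\le C\varepsilon^{1/4}\qquad\text{whenever }b\ge\varepsilon^{1/4}.\tag{21}$$

STEP 4. We claim that

$$\mathbb E\ell\ge\tfrac12\varepsilon\rho\,\mathbb E(q_0-|\bar{\mathbf m}|^2)-C\delta\varepsilon-o(1).\tag{22}$$

Take a smooth partition of unity $\psi_0+\psi_1=1$, with $\psi_0=1$ on $[0,b_0]$ and $\psi_0=0$ beyond $2b_0$. By (20) and (18) with $\omega=1$,

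$$\mathbb E[\psi_0T]\ge\varepsilon\Big(\frac\delta{2b_0}-1\Big)\mathbb E\psi_0-o(1).$$

By (16), we can fix $b_0=b_0(\delta)$ such that $\mathbb E[\psi_0\ell]\ge\frac12\varepsilon\rho\,\mathbb E\psi_0-o(1)$.

Next let $\omega:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ below $\eta/2$ and to $0$ above $\eta$. Apply (18) to $\omega(\chi^*-A_1(\sigma))$. By (8), this function may then be replaced by $\omega(T)$. Using (21), then (20) and $1-\omega(T)\le C_\delta\ell$, we get

$$\begin{aligned}\mathbb E[\psi_1\omega(T)T]&=\mathbb E[\psi_1\omega(T)(\Theta-\varepsilon\,\mathbf m_1\cdot\bar{\mathbf m})]+o(1)\\&\ge\mathbb E[\psi_1(\Theta-\varepsilon|\bar{\mathbf m}|^2)]-C_\delta\varepsilon^{1/4}\,\mathbb E[\psi_1(1-\omega(T))]-o(1)\\&\ge\varepsilon\,\mathbb E[\psi_1(q_0-|\bar{\mathbf m}|^2)]-C_\delta\varepsilon^{1/4}\,\mathbb E[\psi_1\ell]-o(1).\end{aligned}$$

By (16), $\ell\ge\frac12(1-\delta)\rho\,\omega(T)T$. For small $\varepsilon$, adding the contributions of $\psi_0$ and $\psi_1$ gives (22).

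STEP 5. Extend the strategy chosen for $b$ by

$$\varphi_{k+1}=\mathbf E_z^\varepsilon\bar L-\mathbf E_g\mathbf E_z^\varepsilon\bar L.$$

This function depends only on $b$ and the first $k$ patterns. The resulting increment $\tilde L$ of $\Psi$ is $\bar L+O(\varepsilon^{1/2})$. So the increment of $U$ is

$$-\varepsilon^{-1}\log\mathbf E_z^\varepsilon e^{-\varepsilon\tilde L}=\mathbf E_z^\varepsilon\tilde L-\tfrac\varepsilon2\operatorname{Var}_z^\varepsilon\bar L+O(\varepsilon^{3/2}).$$

Average over $g$, use (15) with the minus sign, and add the cost $\frac\varepsilon2\|\varphi_{k+1}\|^2$. The result is at most

$$\mathbf E_z^\varepsilon\mathbf E_x[V(p)+C\varepsilon T]-\tfrac\varepsilon2\big(\|\varphi_{k+1}\|^2+\mathbf E_g\operatorname{Var}_z^\varepsilon\bar L\big)+C\varepsilon^{3/2}+o(1).$$

The expression in parentheses is the total variance of $\bar L$ in $(g,z)$, so it is at least $\mathbf E_z^\varepsilon\operatorname{Var}_g\bar L$. By (16), (17) and then (22),

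$$\begin{aligned}\mathbb E[v_{k+1}(b)-v_k(b)]&\le V(q^*)-\tfrac\varepsilon2\xi(q_0)-\mathbb E\big[(1-C_\delta\varepsilon)\ell-\tfrac12\varepsilon\rho(q_0-|\bar{\mathbf m}|^2)\big]+C\delta\varepsilon+o(1)\\&\le V(q^*)-\tfrac\varepsilon2\xi(q_0)+C\delta\varepsilon+o(1).\end{aligned}$$

Since $|v_{k+1}-v_k|\le C$, the same bound holds for $\hat v_{k+1}-\hat v_k$. Summing over $k$ and using (19),

$$v_M(0)\le\hat v_M+o(N)\le N\big(\mathcal P-\varepsilon\tau^2/2+C\delta\varepsilon\big)+o(N).$$

On the other hand, (14) and Proposition 2.1 give

$$v_M(0)\ge N\mathcal P-\varepsilon\sup_\varphi\mathbf E[Y_\varphi-Q_M/2]-C\varepsilon^{3/2}N-o(N).$$

The proposition follows, since $\delta$ is arbitrary. □

5.3. *The martingale.*

PROOF OF THEOREM 2.2. If $u$ is a.e. constant, then $F_N$ is a.s. deterministic and $a=\tau=0$. We exclude this case.

Let $\tilde F=\Psi(H_M)$ in the plain system. Since $0\le\tilde F-F_N\le CN^{1/4}$, it suffices to study $\tilde F$. With $\mathcal F_k$ generated by $g_1,\dots,g_k$, write

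$$\mathbf E[\tilde F\mid\mathcal F_k]-\mathbf E[\tilde F\mid\mathcal F_{k-1}]=\varphi_k^*(g_k).$$

Let $L^{(k)}$ be the function $L$ of the system deprived of pattern $k$. Then $\varphi_k^*$ is obtained by averaging $L^{(k)}$ over $x$ and the later patterns, and centering. In particular $|\varphi^*_k|\le2D$ and $\|\varphi_k^*\|\le D$. So $\lambda\varphi^*$ is a strategy for $|\lambda|\le2$. The bracket of the martingale is $Q^*=\sum_k\|\varphi_k^*\|^2$.

Put $\Omega=\chi^*/\max(\chi(p),c_0)$, with $c_0\le\chi^*$ as in Proposition 4.3. By Lemma 3.2(i), removing one pattern changes $\Omega$ by $o(1)$ in mean. Condition on all patterns but the $k$th and apply Lemma 3.2(ii). Uniformly over strategies, we obtain

$$\mathbf E[\Omega Y_\varphi]=\sum_{k\le M}\mathbf E[\varphi_k(g_k)\varphi_k^*(g_k)]+o(N).\tag{23}$$

Let $(Y,Q)$ be a subsequential limit in law of $N^{-1}(Y_{\varphi^*},Q^*)$. By Proposition 5.1, almost surely,

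$$\lambda Y-\lambda^2Q/2\le\tau^2/2\qquad\text{for all }|\lambda|\le2.\tag{24}$$

If $a=0$, then $\tau=0$ by Lemma 2.6, and (24) forces $Y=0$. Then (23) gives $\operatorname{Var}\tilde F=\mathbf EQ^*=o(N)$, as required.

If $a\ne0$, then $\Omega\to1$ in probability. By (23), $\mathbf EY=\mathbf EQ$. Also by (23), $\sup_\varphi\mathbf E[Y_\varphi-Q_M/2]\le\mathbf EQ^*/2+o(N)$, so Proposition 5.2 gives $\mathbf EQ\ge\tau^2$.

Hence (24) is almost surely an equality at $\lambda=1$. The left side is then maximal at $\lambda=1$, which means $Y=Q$, and therefore $Q=\tau^2$. Thus $Q^*/N\to\tau^2$ in probability and in mean. The increments are bounded, so the martingale central limit theorem ([10], Corollary 3.1) gives the convergence in law.

It remains to bound $\tau$ from below when $a\neq0$. Let $\mathbf m_1^{(k)}$ be the vector $\mathbf m_1$ of the system without pattern $k$, and put $\mathbf n_k=\mathbf E[\mathbf m_1^{(k)}\mid\mathcal F_{k-1}]$. By Lemma 3.2(iii) and Proposition 4.3, the first Hermite coefficient of $\varphi_k^*$ is $a\mathbf n_k+o(1)$ in $L^2$.

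By Lemmas 3.2(i) and 4.1 and a truncation, $\mathbf E[\mathbf n_k\cdot g_j]$ tends to the mean $\chi^*a$ of $\nu_{q^*}$, uniformly in $j<k$. The Cauchy–Schwarz inequality against $\sum_{j<k}g_j$ then gives $\mathbf E|\mathbf n_k|^2\ge(\chi^*a)^2k/N-o(1)$. Summing over $k$ yields $\tau^2\ge\frac12(\alpha\chi^*a^2)^2$.

Finally, for smooth monotone $u$ and any $q$, we have $|a_1(q)|=|\nu_q(u')|\ge e^{-2D}|\mathbf E[zu(z)]|$. This lower bound passes to all bounded monotone $u$, and it is positive unless $u$ is constant. For even $u$, $a=0$ by symmetry. □

## REFERENCES

[1] ABBE, E., LI, S. and SLY, A. (2022). Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron. In *Proc. 62nd IEEE Symposium on Foundations of Computer Science*.

[2] AUFFINGER, A. and CHEN, W.-K. (2015). The Parisi formula has a unique minimizer. *Comm. Math. Phys.* **335** 1429–1444.

[3] AUFFINGER, A. and JAGANNATH, A. (2018). On spin distributions for generic $p$-spin models. arXiv:1802.07291.

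[4] BOLTHAUSEN, E., NAKAJIMA, S., SUN, N. and XU, C. (2022). Gardner formula for Ising perceptron models at small densities. *Proc. Mach. Learn. Res.* **178** 1787–1911.

[5] CHEN, H.-B., ISSA, V. and MOURRAT, J.-C. (2026). Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.

[6] CHEN, H.-B. and MOURRAT, J.-C. (2026). On Hamilton–Jacobi equations and perceptron models. arXiv:2611.20870.

[7] CHEN, W.-K. (2023). A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. Preprint.

[8] CHEN, W.-K., DEY, P. and PANCHENKO, D. (2017). Fluctuations of the free energy in the mixed $p$-spin models with external field. *Probab. Theory Related Fields* **168** 41–53.

[9] DU, H., GONG, S., HUANG, B. and LI, Z. (2026). Free energy fluctuations of symmetric perceptron models up to and including criticality. arXiv:2610.31736.

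[10] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[11] MOURRAT, J.-C. (2021). Nonconvex interactions in mean-field spin glass models. *Probab. Math. Phys.* **2** 281–339.

[12] OPENAI (2026). The free energy of the Ising random perceptron. Preprint, September 24, github.com/openai/math.

[13] PANCHENKO, D. (2013). *The Sherrington–Kirkpatrick Model.* Springer, New York.

[14] SUBAG, E. (2018). Free energy landscapes in spherical spin glasses. arXiv:1804.10576.

[15] TALAGRAND, M. (2003). *Spin Glasses: A Challenge for Mathematicians.* Springer, Berlin.

[16] TINDEL, S. (2005). On the stochastic calculus method for spins systems. *Ann. Probab.* **33** 561–581.
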